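# A short proof of the classification of tracial central states on compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freslon, Skalski and Wang classified the tracial central states on $O_N^+$ for $N\ge3$, on $S_N^+$ and $H_N^+$ for $N\ge 6$, and on the $q$-deformations of simply connected compact semisimple Lie groups. We give short proofs of all four classifications. A tracial central functional defines operators on tensor products that commute with intertwiners and with the flip. For the free quantum groups it is enough to follow a few explicit eigenvectors of these operators. The same proof covers $N=4,5$ and all quantum reflection groups $H_N^{s+}$ with $s<\infty$, $N\geq4$.

## 1. Introduction

Let $\mathbb G$ be a compact quantum group, $A=\mathrm{Pol}(\mathbb G)$ its Hopf $*$-algebra and $h$ its Haar state. Representations are finite-dimensional and unitary. For a linear functional $\phi$ on $A$ and a representation $v=(v_{jk})$, put
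$$\phi_v=(\phi(v_{jk}))_{j,k}.$$
The functional is *central* if $\phi_v$ is scalar for every irreducible $v$. It is *tracial* if $\phi(ab)=\phi(ba)$ for all $a,b\in A$.

The free orthogonal quantum group $O_N^+$ is defined by the universal unitary $N\times N$ matrix $u$ with self-adjoint entries. For an integer $s\geq 1$, the quantum reflection group $H_N^{s+}$ is defined by the universal matrix $u$ with normal entries such that $u$ and $u^t$ are unitary and each $u_{ij}u_{ij}^*$ is a projection equal to $u_{ij}^s$. We have $H_N^{1+}=S_N^+$ and $H_N^{2+}=H_N^+$; see [BV, §1].

For $O_N^+$ we put $s=2$. In both families, each $z\in\mathbb C$ with $z^s=1$ gives a $*$-homomorphism $\varepsilon_z:A\to\mathbb C$ with $\varepsilon_z(u_{ij})=z\delta_{ij}$.

**Theorem A.** *Let $\mathbb G$ be $O_N^+$ with $N\ge3$, or $H_N^{s+}$ with $N\ge4$. The $s+1$ states $h$ and $\varepsilon_z$ $(z^s=1)$ form a basis of the space of tracial central functionals. The tracial central states are exactly their convex combinations.*

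In particular these are the extremal tracial central states, and every tracial central functional extends boundedly to the universal $C^*$-algebra.

Now let $G$ be a simply connected compact semisimple Lie group and let $0<q<1$. The maximal torus of $G$ is a subgroup of $G_q$. So each $z$ in the centre $Z(G)$ gives an evaluation $*$-homomorphism $\varepsilon_z:\mathrm{Pol}(G_q)\to\mathbb C$.

**Theorem B.** *The map $\mu\mapsto\sum_z\mu(z)\varepsilon_z$ is a bijection from the probability measures on $Z(G)$ onto the tracial central states on $\mathrm{Pol}(G_q)$.*

### Previous results

Freslon, Skalski and Wang proved Theorem B, and Theorem A for $O_N^+$ with $N\geq3$ and for $S_N^+$, $H_N^+$ with $N\ge6$ [FSW, Theorems 3.6, 4.5, 5.6, 6.6 and the accompanying statements on functionals]. They expected, but did not prove, the cases $S_4^+$, $S_5^+$ and general $s$ [FSW, Remarks 5.8, 6.8].

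For the free quantum groups they obtain recursions from the fusion rules and the Weingarten formula. For $S_N^+$ and $H_N^+$ they then use convolution semigroups, which requires showing that certain coefficients are nonzero. This takes an appendix on Haar moments of orders four and five. For $G_q$ they use Sołtan's Kac quotient [So], Tomatsu's identification of it with the torus [To], and a lemma on root systems.

The only simplifications I know of are recorded in [FSW] itself. Convolution powers can replace the semigroups, McCarthy's moment formulas [Mc] can replace part of the appendix, and Cartan's theorem on maximal tori can replace the root system lemma.

### What is new

As in [FSW], we use traciality to move the last letter of a word next to the first. We apply this move to eigenvectors of the operators $\phi_v$ instead of to monomials. Each relation then says simply that two eigenvalues are equal, so there are no coefficients to compute.

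This removes the Weingarten formula, the moment computations, the convolution argument and the fusion rules. It also treats $S_N^+$ and $H_N^+$ together, and gives the new cases of Theorem A. For $G_q$, a commutation argument with the same operators replaces both Tomatsu's theorem and the root system lemma or Cartan's theorem.

Beyond Peter–Weyl theory and the basic properties of these quantum groups, we use only the description of intertwiners by noncrossing partitions (§3.1) and highest weight theory (§4). Both already underlie the proofs in [FSW]. No result of [FSW] is used.

## 2. Three rules

Let $v,v'$ be representations and let $\Sigma$ denote the flip of two tensor factors.

* **(R1)** For any $\phi$ and any intertwiner $T:v\to v'$, we have $T\phi_v=\phi_{v'}T$.
* **(R2)** If $\phi$ is central, then $\phi_v$ is an intertwiner of $v$.
* **(R3)** If $\phi$ is tracial, then $\Sigma\,\phi_{v\otimes v'}=\phi_{v'\otimes v}\,\Sigma$.

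For (R1), apply $\phi$ entrywise to $Tv=v'T$. For (R2), decompose $v$ into irreducibles. Rule (R3) is the identity $\phi(v_{jk}v'_{lm})=\phi(v'_{lm}v_{jk})$.

## 3. Proof of Theorem A

### 3.1. Words and contractions

Let $V=\mathbb C^N$, with standard basis $e_1,\dots,e_N$ and coordinatewise product.

For $O_N^+$, a *word* $w$ is just its length $n\ge0$, and $u_w=u^{\otimes n}$. A *contraction* of $w$ is the map $e_i\otimes e_j\mapsto\delta_{ij}$ applied to two neighbouring legs of $V^{\otimes n}$.

For $H_N^{s+}$, the matrices $u_a=(u_{ij}^a)$, $a\ge1$, are representations depending only on $a\in\mathbb Z/s$ [BV, Theorem 4.3]. In particular $u_0=(u_{ij}^s)$. A *word* is a sequence $w=(w_1,\dots,w_n)$ in $\mathbb Z/s$, and $u_w=u_{w_1}\otimes\dots\otimes u_{w_n}$. A *contraction* of $w$ is one of the following maps:

* $m:u_a\otimes u_b\to u_{a+b}$, $m(\xi\otimes\eta)=\xi\eta$, applied to two neighbouring legs;
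* $\sigma:u_0\to1$, $\sigma(\xi)=\sum_i\xi_i$, applied to a leg labelled $0$.

In both families, every contraction is an intertwiner from $u_w$ to $u_{w'}$ for some shorter word $w'$. The coefficients of all the $u_w$ span $A$. We write $\phi_w$ for $\phi_{u_w}$.

For a partition $p$ of $n$ upper and $n$ lower points, let $T_p$ be the operator on $V^{\otimes n}$ given by
$$T_p(e_{i_1}\otimes\dots\otimes e_{i_n})=\sum_{j_1,\dots,j_n}\delta_p(i,j)\,e_{j_1}\otimes\dots\otimes e_{j_n}.$$
Here $\delta_p(i,j)$ is $1$ if the indices ($i$ above, $j$ below) are constant on each block, and $0$ otherwise. We use the following standard fact; see [Ba, BS] for $O_N^+$ and [BV, §6] for $H_N^{s+}$.

> The space $\mathrm{End}(u_w)$ is spanned by the $T_p$ with $p$ noncrossing and admissible. For $O_N^+$, admissible means that $p$ is a pairing. For $H_N^{s+}$, label both rows by $w$; admissible means that in each block the upper and lower labels have the same sum in $\mathbb Z/s$.

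Let $H_w\subset V^{\otimes n}$ be the common kernel of all contractions of $w$. It is nonzero, since it contains the alternating tensors exhibited in §3.3 and §3.4. The next lemma is a standard argument with partitions (compare [FW]).

**Lemma 1.** *Let $\phi$ be central and let $w$ be a word.*

1. *The operator $\phi_w$ acts on $H_w$ as a scalar $c_w$.*
2. *If $\phi_w\eta=c\eta$ and $\eta$ is not orthogonal to $H_w$, then $c=c_w$.*
3. *If $c_w=0$ and $\phi_{w'}=0$ for all shorter words $w'$, then $\phi_w=0$.*

*Proof.* Let $p$ be noncrossing and admissible. Suppose that $p$ has an upper singleton (necessarily labelled $0$) or joins two neighbouring upper points. Then $T_p$ factors through a contraction, so it vanishes on $H_w$.

Suppose that $p$ does neither. If two upper points $k<l$ share a block, choose them with $l-k$ minimal. Then $l>k+1$. The block of $k+1$ lies strictly between $k$ and $l$ and is a singleton by minimality, a contradiction. So the $n$ upper points lie in distinct blocks, each containing a lower point. As $p$ is noncrossing, $T_p$ is the identity. With (R2), this proves (1).

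The space $H_w^\perp$ is the sum of the ranges of $C^*$ over all contractions $C:u_w\to u_{w'}$. By (R1), $\phi_wC^*=C^*\phi_{w'}$. Hence $\phi_w$ preserves $H_w^\perp$, which gives (2). Under the hypothesis of (3) it vanishes on $H_w^\perp$ as well as on $H_w$. ∎

### 3.2. Reduction to a dimension bound

The Haar state is central, and it is tracial because these quantum groups are of Kac type. Each $\varepsilon_z$ is multiplicative, hence tracial. It is central because every $(\varepsilon_z)_w$ is scalar.

**Lemma 2.** *If $\phi=t\,h+\sum_zt_z\varepsilon_z$ is positive, then $t\ge0$ and all $t_z\ge0$.*

*Proof.* We have $\phi(u_{12}^*u_{12})=t\,h(u_{12}^*u_{12})$, and $h$ is faithful on $A$. So $t\ge0$.

Fix $z$ and put $a=\frac1s\sum_{k=1}^s(\bar zu_{11})^k$. Then $\|a\|\le1$ and $\varepsilon_{z'}(a)=\delta_{zz'}$. The algebra $A$ is infinite-dimensional, since $\mathbb G$ contains $O_N$ or $S_4^+$. So there are infinitely many irreducible characters $\chi_1,\chi_2,\dots$, orthonormal with respect to $h$. We have $|\varepsilon_z(\chi_k)|\ge1$, because $\varepsilon_z$ sends each irreducible representation to a scalar unitary matrix. Put
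$$b_n=\frac an\sum_{k=1}^n\frac{\chi_k}{\varepsilon_z(\chi_k)}.$$
Then $\varepsilon_{z'}(b_n)=\delta_{zz'}$ and $h(b_n^*b_n)\le1/n$. Therefore $t_z=\lim_n\phi(b_n^*b_n)\ge0$. ∎

Applying Lemma 2 to a vanishing linear combination and to its negative shows that the $s+1$ states are linearly independent. The lemma also shows that any state in their span is a convex combination of them.

It remains to prove that **the space of tracial central functionals has dimension at most $s+1$**. Let $\phi$ be tracial and central. The scalars $c_w$ depend linearly on $\phi$. Define the rotation
$$R(\xi_1\otimes\dots\otimes\xi_n)=\xi_n\otimes\xi_1\otimes\dots\otimes\xi_{n-1}.$$
By (R3), $R\phi_w=\phi_{w'}R$, where $w'$ is the rotated word. Together with (R1), this shows that *rotations and contractions send an eigenvector to an eigenvector with the same eigenvalue, or to zero.*

### 3.3. The case of $O_N^+$

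For $n\ge1$, let $\eta=e_2\otimes e_3\otimes e_2\otimes\cdots$ have $n$ legs. Then $\eta\in H_n$ and $e_1\otimes\eta\otimes e_1\in H_{n+2}$. Rotate, then contract the first two legs:
$$e_1\otimes\eta\otimes e_1\ \longmapsto\ e_1\otimes e_1\otimes\eta\ \longmapsto\ \eta .$$
Hence $c_{n+2}=c_n$ for all $n\ge1$. If $c_0=c_1=c_2=0$, then all $c_n$ vanish, and $\phi=0$ by Lemma 1(3) and induction. So the dimension is at most $3$. ∎

### 3.4. The case of $H_N^{s+}$, including $S_N^+$ and $H_N^+$

Call a tensor in $V^{\otimes n}$ *reduced* if it is killed by $m$ on every pair of neighbouring legs and by $\sigma$ on every leg. A reduced tensor lies in $H_w$ for every word $w$ of length $n$.

For $n\ge3$, let $\partial$ be rotation followed by multiplication of the first two legs:
$$\partial(\xi_1\otimes\dots\otimes\xi_n)=\xi_n\xi_1\otimes\xi_2\otimes\dots\otimes\xi_{n-1}.$$
For every reduced $\xi$ we then have
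$$\phi_{(w_n+w_1,\,w_2,\dots,w_{n-1})}\,\partial\xi=c_w\,\partial\xi.\tag{1}$$

We use three vectors, which exist because $N\ge4$:
$$x=e_1-e_2,\qquad y=e_3-e_4,\qquad f=e_1+e_2-e_3-e_4 .$$
They are pairwise orthogonal and killed by $\sigma$, and $xy=0$. So the alternating tensor $\xi^{(n)}=x\otimes y\otimes x\otimes\cdots$ with $n$ legs is reduced. (Such tensors also appear in [FSW, Lemma 5.1], following [FTW].)

**Step 1. For all $a,b\in\mathbb Z/s$, we have $c_{(a,b)}=c_{(a+b)}$.**

Since $m$ is commutative, the antisymmetric tensors $f\wedge y=f\otimes y-y\otimes f$ and $f\wedge x\wedge y$ are reduced. They are nonzero, and $R$ preserves them up to sign. Hence
$$c_w\text{ is invariant under rotation of words of length 2 or 3.}\tag{2}$$

The vector $\partial(x\otimes y\otimes x)=x^2\otimes y$ has inner product $4$ with the reduced tensor $f\wedge y$. By equation (1) and Lemma 1(2),
$$c_{(a,b,d)}=c_{(d+a,\,b)}.\tag{3}$$

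In particular, $x^2\otimes y$ is an eigenvector of $\phi_{(0,b)}$ with eigenvalue $c_{(0,b,0)}=c_{(0,b)}$. The contraction $\sigma\otimes\mathrm{id}$ sends it to $2y\in H_{(b)}$, so
$$c_{(0,b)}=c_{(b)}.\tag{4}$$

Combining these gives
$$c_{(a,b)}\overset{(3)}=c_{(a,b,0)}\overset{(2)}=c_{(b,0,a)}\overset{(3)}=c_{(a+b,0)}\overset{(2)}=c_{(0,a+b)}\overset{(4)}=c_{(a+b)}.$$

**Step 2. For each $n\ge3$ there is a reduced $\xi\in V^{\otimes n}$ with $\partial\xi\ne0$.**

For odd $n$, take $\xi=\xi^{(n)}$, which begins and ends with $x$.

For even $n$, let $\zeta_k$ be the tensor obtained from $\xi^{(n-1)}$ by inserting $f$ as the $k$-th leg. Take the signed shuffle $\xi=\sum_{k=1}^n(-1)^k\zeta_k$. Multiplication of legs $k,k+1$ takes the same value on $\zeta_k$ and $\zeta_{k+1}$, and it kills every other $\zeta_j$ because $xy=0$. So $\xi$ is reduced.

Now $\partial\zeta_2=x^2\otimes f\otimes y\otimes\cdots$ is nonzero. It is orthogonal to all the other $\partial\zeta_k$, whose second leg is $x$ or $y$. Hence $\partial\xi\ne0$.

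**Conclusion.** Suppose that the $s+1$ numbers $c_\emptyset$ and $c_{(a)}$, $a\in\mathbb Z/s$, vanish. We show that $\phi_w=0$ by induction on the length $n$ of $w$. By Lemma 1(3), it suffices to show that $c_w=0$.

For $n\le1$ this is the assumption, and for $n=2$ it follows from Step 1. For $n\ge3$, the left side of equation (1) vanishes by induction, so Step 2 gives $c_w=0$.

Thus $\phi=0$, and the dimension is at most $s+1$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We recall the standard setting; see [NT, §2.4]. Let $P\supset Q$ be the weight and root lattices, $P^+$ the set of dominant weights, $\alpha_i$ the simple roots and $\omega_i$ the fundamental weights. Put $\rho=\sum_i\omega_i$. The finite group $P/Q$ is the dual of $Z(G)$.

The algebra $A=\mathrm{Pol}(G_q)$ is spanned by the coefficients of the irreducible representations $v^\lambda$, $\lambda\in P^+$. These act on the simple highest weight modules $V_\lambda$ of $U_q(\mathfrak g)$, in which we fix orthonormal bases of weight vectors. Intertwiners are module maps, and the generators act on tensor products by
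$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .$$
In $V_\lambda$, the common kernel of the $E_i$ is the highest weight line, and this line generates $V_\lambda$ under the $F_i$.

Let $K$ act on vectors of weight $\nu$ by $q^{(2\rho,\nu)}$. The antipode of $U_q(\mathfrak g)$ satisfies $S^2(X)=K^{-1}XK$. Conjugation by $K$ multiplies $E_i$ by $\kappa_i=q^{(2\rho,\alpha_i)}\ne1$, and $F_i$ by $\kappa_i^{-1}$.

All weights of $V_\lambda$ lie in $\lambda+Q$, so $\varepsilon_z(v^\lambda_{jk})=\lambda(z)\delta_{jk}$ for $z\in Z(G)$. Hence $\sum_z\mu(z)\varepsilon_z$ is a tracial central state. It determines the Fourier transform of $\mu$, because $P^+\to P/Q$ is onto. So the map in Theorem B is well defined and injective.

To prove surjectivity, let $\tau$ be a tracial central state and let $v,v'$ be irreducible.

**Step 1. The operator $\tau_{v\otimes v'}$ commutes with $K\otimes1$.**

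This is the known mechanism behind the Kac quotient [So], and we prove it directly. Write $K=\mathrm{diag}(r_j)$ on the space of $v$. Then $S(v_{jk})=v_{kj}^*$ and $S^2(v_{jk})=r_j^{-1}r_kv_{jk}$. Applying $S$ to $\sum_kS(v_{jk})v_{kj}=1$ gives
$$\sum_kr_k\,v_{jk}^*v_{jk}=r_j .$$

Put $p_{jk}=\tau(v_{jk}^*v_{jk})=\tau(v_{jk}v_{jk}^*)\ge0$. Since $v$ is unitary, all rows and columns of $(p_{jk})$ sum to $1$. Therefore
$$\sum_{j,k}p_{jk}(r_j-r_k)^2=2\sum_jr_j^2-2\sum_jr_j\sum_kr_kp_{jk}=0 .$$
So if $r_j\ne r_k$, then $p_{jk}=0$, and by Cauchy–Schwarz $\tau(v_{jk}a)=0$ for all $a\in A$. This proves the claim.

**Step 2. For each $a\in A$, the matrix $M(a)=(\tau(v_{jk}a))_{j,k}$ is scalar.**

By (R2), $\tau_{v\otimes v'}$ commutes with $\Delta(E_i)$ and $\Delta(F_i)$. By Step 1, it also commutes with their conjugates under $K\otimes1$, namely
$$\kappa_iE_i\otimes1+K_i\otimes E_i\qquad\text{and}\qquad\kappa_i^{-1}F_i\otimes K_i^{-1}+1\otimes F_i .$$
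As $\kappa_i\ne1$, it commutes with $E_i\otimes1$ and with $1\otimes F_i$. The same holds for $\tau_{v'\otimes v}$, so by (R3) the operator $\tau_{v\otimes v'}$ also commutes with $F_i\otimes1$.

In terms of matrix units, $\tau_{v\otimes v'}=\sum_{l,m}M(v'_{lm})\otimes e_{lm}$. Since $v'$ is arbitrary, every $M(a)$ commutes with all $E_i$ and $F_i$. It therefore preserves the highest weight line, and it is scalar because that line generates the module.

**Step 3. The state $\tau$ comes from a measure on $Z(G)$.**

Since $\tau$ is a tracial state,
$$I=\{b\in A:\tau(ba)=0\text{ for all }a\in A\}$$
is a two-sided $*$-ideal, and $\tau$ descends to $A/I$. By Step 2, the image of $v^\lambda_{jk}$ in $A/I$ is $\delta_{jk}g_\lambda$ for some unitary $g_\lambda$. It follows that
$$g_\nu=g_\lambda g_{\lambda'}\quad\text{whenever }V_\nu\subset V_\lambda\otimes V_{\lambda'} .$$
Taking $\nu=\lambda+\lambda'$ shows that $\lambda\mapsto g_\lambda$ is multiplicative on $P^+$. So it extends to a homomorphism from $P$ to the unitary group of $A/I$.

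Let $\xi$ be a highest weight vector of $V_{\omega_i}$, and consider the plane spanned by $F_i\xi\otimes\xi$ and $\xi\otimes F_i\xi$. It is killed by $\Delta(E_j)$ for $j\neq i$, and $\Delta(E_i)$ maps it into the line through $\xi\otimes\xi$. So it contains a highest weight vector, and
$$V_{2\omega_i-\alpha_i}\subset V_{\omega_i}\otimes V_{\omega_i}.$$
Hence $g_{\alpha_i}=1$ for every $i$.

Thus $\lambda\mapsto\tau(g_\lambda)$ is a normalised positive definite function on the finite abelian group $P/Q$. By Bochner's theorem, $\tau(g_\lambda)=\sum_z\mu(z)\lambda(z)$ for a probability measure $\mu$ on $Z(G)$. Since $\tau(v^\lambda_{jk})=\delta_{jk}\tau(g_\lambda)$, we conclude that $\tau=\sum_z\mu(z)\varepsilon_z$. ∎

**Remark.** For $SU_q(2)$, [FSW, Proposition 3.3] also allows $-1<q<0$. This case follows directly. The relations $\alpha^*\alpha+\gamma^*\gamma=1=\alpha\alpha^*+q^2\gamma^*\gamma$ give $\tau(\gamma^*\gamma)=0$, so $\tau$ comes from a probability measure $\mu$ on the circle. The three-dimensional irreducible representation restricts to $\mathrm{diag}(z^2,1,z^{-2})$. Centrality then forces $\int z^2\,d\mu=1$, so $\mu$ is supported on $\{\pm1\}$.
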